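\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pto}{\xrightarrow{\,p\,}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Err}{\mathrm{Err}}

\title{A Law of Large Numbers for SIR on the Stochastic Block Model:\\
A Proof via Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borgs, Huang and Ikeokwu proved that the susceptible-infected-recovered (SIR)
epidemic on a sparse stochastic block model follows a system of ordinary
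differential equations, uniformly over all times. We give a short,
self-contained proof of this law of large numbers, under the same hypotheses.
The proof also bounds the error, over all times, by a constant times
$n^{-1/2}$ plus a constant times the error in the initial state. We also
recover their theorem on the final size of an epidemic started from $o(n)$
vertices.

The argument has two steps. (i) If each infected vertex is given a weight that
decays exponentially with its age, three conservation laws of the differential
equations become martingales, each with at most $n$ bounded jumps over the
whole epidemic. (ii) These laws reduce the dynamics to an equation
$\bm z'=F(\bm z)-\bm z$ with $F$ increasing and concave, so that an
approximate solution cannot cross the rescaled curves $\lambda\bm z$ and
$\bm z/\lambda$.
\end{abstract}

\section{Introduction}

In the SIR model of Kermack and McKendrick \cite{KM}, individuals pass from a
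susceptible to an infected state through contact with the infected, and later
recover for good. For stochastic versions of the model, a law of large numbers
(LLN) says that the fractions of the population in the three states are close
to deterministic curves. Over a bounded time interval, such results usually
come from Doob's and Gronwall's inequalities \cite{DN}. The resulting bound
deteriorates exponentially with the length of the interval, so the final size
of the epidemic needs a separate argument. On the configuration model, for
example, one can use a random change of time \cite{JLW}.

Here the contact network is the stochastic block model (SBM) with $K$
communities and bounded average degrees. Each community then has its own force
of infection, and no single change of time suits them all. Borgs, Huang and
Ikeokwu \cite{BHI} identified the limiting equations for this model and proved
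an LLN on all of $[0,\infty)$. They pass to a Poisson multigraph, follow its
active half-edges, and return to the SBM by conditioning on simplicity. To
handle large times, they show by Perron--Frobenius theory that the limit
crosses a herd immunity threshold, and they bound the rest of the random
epidemic generation by generation.

The purpose of this paper is to show that none of these steps is needed. We
never reveal the graph. If a vertex has been infectious for a time $a$, with
transmission rate $\eta$, and has not infected a given susceptible vertex,
then the odds that the two are adjacent have dropped by the factor
$e^{-\eta a}$. We therefore count infected vertices with the weights
$e^{-\eta a}$. This count has jumps of size at most one, and it serves for the
simple graph and the multigraph alike. A single application of Doob's
inequality on $[0,\infty)$ shows that its time integral solves the limiting
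equation up to a uniformly small error.

What remains is deterministic. Gronwall's inequality takes us to time $1$.
From then on, concavity makes $\lambda\bm z(t)$ and $\bm z(t)/\lambda$ into
barriers for any $\lambda>1$, where $\bm z$ is the exact solution, and their
strength does not decay with time. Section~\ref{sec:related} describes the
classical ideas on which both steps draw.

The paper is laid out as follows. Section~\ref{sec:results} gives the model,
the results and the related work. Section~\ref{sec:prelim} contains the
martingale estimate. Section~\ref{sec:finite} deduces the LLN on bounded
intervals, and Section~\ref{sec:infinite} proves the main theorem.
Section~\ref{sec:small} treats $o(n)$ initially infected vertices, and
Section~\ref{sec:discussion} relates the proof to herd immunity.

\section{Notation and Statements of Results}\label{sec:results}

\subsection{Notation}

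Bold letters denote vectors indexed by $[K]=\{1,\dots,K\}$, and $\bm 1$ is the
vector of ones. Inequalities between vectors, strict ones included, hold in
every coordinate. The symbol $\pto$ means convergence in probability as the
number of vertices $n$ tends to infinity. The letter $\zeta$ stands for a
finite constant that may change from line to line. It depends only on $W$,
$\eta$, $\gamma$, $\bm s(0)$ and $\bm i(0)$, which are introduced next.

\subsection{Model Definition}

Each vertex $v\in[n]$ has a label $k(v)\in[K]$. Let $W$ be a symmetric
non-negative $K\times K$ matrix with no zero row, and let $w$ be its largest
entry. We take $n\ge 2w$ throughout.

\begin{definition}[SBM and Poisson SBM]
For distinct $u,v$, let $A_{uv}=A_{vu}$ be the number of edges joining $u$ and
$v$. These numbers are independent over unordered pairs and have mean
$W_{k(u)k(v)}/n$. They are Bernoulli variables in the SBM and Poisson
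variables in the Poisson stochastic block model (PSBM). Loops do not affect
the epidemic and are ignored.
\end{definition}

Fix $\eta,\gamma>0$. Given the graph, an infected vertex $u$ recovers at rate
$\gamma$, and infects each susceptible vertex $v$ at rate $\eta A_{uv}$. Let
$V^S(t)$ and $V^I(t)$ be the sets of susceptible and infected vertices, taken
right-continuous in $t$. Let $S_k(t)$ and $I_k(t)$ count their members of
label $k$, and put $\hat{\bm s}=\bm S/n$ and $\hat{\bm i}=\bm I/n$.

\begin{assumption}\label{ass:init}
The initial state is independent of the graph, and there are deterministic
vectors $\bm s(0)>0$ and $\bm i(0)\ge0$ such that
\[
\Delta:=\bigl\|(\hat{\bm s}(0),\hat{\bm i}(0))-(\bm s(0),\bm i(0))\bigr\|_2
\pto 0 .
\]
\end{assumption}

\subsection{Statements of Results}

The limiting equations of \cite{BHI} are
\begin{equation}\label{eq:ode}
s_k'=-\eta s_k(W\bm x)_k,\qquad
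x_k'=\eta s_k(W\bm x)_k-(\eta+\gamma)x_k,\qquad
i_k'=\eta s_k(W\bm x)_k-\gamma i_k,
\end{equation}
started from $\bm s(0)$, $\bm i(0)$ and $\bm x(0)=\bm i(0)$. The vector field
is locally Lipschitz and preserves the non-negative orthant, where $s_k+x_k$
and $s_k+i_k$ cannot increase. So there is a unique solution on $[0,\infty)$,
and it is non-negative. Write
\[
\Err(t_0)=\sup_{0\le t\le t_0}
\bigl\|(\hat{\bm s}(t),\hat{\bm i}(t))-(\bm s(t),\bm i(t))\bigr\|_2,
\qquad \Err(\infty)=\sup_{t_0<\infty}\Err(t_0).
\]
All three theorems below hold under Assumption~\ref{ass:init}, for both the
SBM and the PSBM. The second is the main one.

\begin{theorem}[Bounded time intervals]\label{thm:finite}
For every $t_0<\infty$, we have $\Err(t_0)\pto0$.
\end{theorem}

\begin{theorem}[All times]\label{thm:main}
If $W$ is irreducible and $\bm i(0)\neq0$, then
\begin{equation}\label{eq:rate}
\E\bigl[\Err(\infty)^2\bigr]\le\zeta\Bigl(\frac1n+\E[\Delta^2]\Bigr).
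\end{equation}
In particular, $\Err(\infty)\pto0$ and $\bm S(\infty)/n\pto\bm s(\infty)$.
\end{theorem}

The last sentence follows from \eqref{eq:rate} because $\Delta\le2$, so that
$\E[\Delta^2]\to0$. The limits $\bm S(\infty)$ and $\bm s(\infty)$ exist by
monotonicity.

The case $\bm i(0)=0$ involves two multi-type branching processes. Let
$M=W\diag(\bm s(0))$ and $C=\frac{\eta}{\eta+\gamma}M$. In the \emph{forward}
process, an individual of type $k$ draws $T\sim\Exp(\gamma)$ and then has
$\Pois((1-e^{-\eta T})M_{k\ell})$ children of type $\ell$, independently over
$\ell$. In the \emph{backward} process it has $\Pois(C_{k\ell})$ children of
type $\ell$, independently over $\ell$. Let $\pi_k$ and $\theta_k$ be the
respective survival probabilities from one individual of type $k$. Finally,
let $\bm Z=\bm I(0)+\bm S(0)-\bm S(\infty)$ count the vertices that are ever
infected.

\begin{theorem}[$o(n)$ initially infected vertices]\label{thm:small}
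Suppose that $W$ is irreducible, that $\bm i(0)=0$, and that
$1-\prod_k(1-\pi_k)^{I_k(0)}\pto\pi$ for a constant $\pi$. Put
$\bm z^*=\diag(\bm\theta)\bm s(0)$. Then the distance from $\bm Z/n$ to the
set $\{0,\bm z^*\}$ tends to $0$ in probability, and the law of $\bm Z/n$
converges to the law with mass $\pi$ at $\bm z^*$ and mass $1-\pi$ at $0$.
\end{theorem}

\begin{remark}
These are the three theorems of \cite[Section 2.3]{BHI}, with the rate
\eqref{eq:rate} added. We use no result of \cite{BHI}. That paper also couples
the early infection tree to the forward process and deduces the limiting size
distribution of a small outbreak. We neither need nor reprove those two
statements.
\end{remark}

\subsection{Related Work}\label{sec:related}

The closest work is \cite{BHI}, to which the statements and the equations
\eqref{eq:ode} are due. The first two identities in \eqref{eq:laws} below also
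appear there, where they give the equation for $\bm s(\infty)$. Using such
identities to reduce the SIR equations to a single one goes back to \cite{KM}.
For one community, Rempa{\l}a \cite{Rem} points out that the equations for $s$
and $x$ are the classical ones with recovery rate $\eta+\gamma$. We perform
this reduction on the random process itself, before any limit is taken.

Averaging over independent edges to obtain a homogeneously mixing epidemic is
a known device. Neal \cite{Neal03,Neal06} uses it to prove limit theorems for
the final size on Bernoulli random graphs and their multi-type extensions. Our
first martingale is a form of Sellke's description of an epidemic through
cumulative infection pressure \cite{Sel}. Locating the final size near a root
of a limiting equation is standard in that tradition; see Ball and Clancy
\cite{BC} for several types. Forien, Pang and Pardoux \cite{FPP} prove LLNs
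for multi-group epidemics whose infectivity depends on the age of the
infection.

Two other methods give epidemic curves on sparse graphs. Barbour and Reinert
\cite{BR} use forward and backward branching processes in continuous time, and
Huang and R\"ollin \cite{HR} extend their method to dynamic block models.
These results describe the curve from a single infected vertex, after a random
time shift. Cocomello and Ramanan \cite{CR} obtain an LLN for all times on
single-type, locally tree-like graphs with i.i.d.\ initial states. They
combine a general hydrodynamic limit with conditional independence and
filtering arguments on the limiting tree. Both methods rest on substantial
limit theorems, which the present proof does not require.

Comparison with multiples of a solution is Krasnosel'ski\u{\i}'s method for
monotone concave operators \cite{Kra}. It was applied to cooperative
differential equations by Smith \cite{Smi}; see also \cite{ZJ}.
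Lemma~\ref{lem:barrier} is a quantitative version for perturbed solutions.
Lemma~\ref{lem:prob} is a martingale version of Whittle's idea \cite{Whi} of
bounding an early epidemic between two branching processes. Our contribution
is to combine these ideas into a direct proof that covers all times at once.

\section{Preliminaries}\label{sec:prelim}

A change of the unit of time affects none of the theorems, so from now on
$\eta+\gamma=1$.

\subsection{Conservation Laws for the Differential Equations}

Let $\bm z(t)=\int_0^t\bm x(r)\,dr$ and $\sigma_k=s_k(0)+i_k(0)\le1$.
Integrating \eqref{eq:ode} gives
\begin{equation}\label{eq:laws}
s_k=s_k(0)e^{-\eta(W\bm z)_k},\qquad
s_k+x_k+z_k=\sigma_k,\qquad
s_k+i_k+\gamma\int_0^t i_k=\sigma_k .
\end{equation}
Thus $\bm z$ is non-decreasing, $\bm z\le\bm 1$, and
\begin{equation}\label{eq:F}
\bm z'=F(\bm z)-\bm z,\qquad\text{where}\quad
F_k(\bm y)=i_k(0)+s_k(0)\bigl(1-e^{-\eta(W\bm y)_k}\bigr).
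\end{equation}

\begin{definition}
A \emph{$\delta$-solution} is a function $\bm y(t)=\int_0^t\bm y'(r)\,dr$,
where $\bm y'$ is non-negative, right-continuous with left limits, and
satisfies $\|\bm y'-F(\bm y)+\bm y\|_\infty\le\delta$ at all times $t\ge0$.
\end{definition}

Since $\bm y$ is continuous, its left derivative $\bm y'(t-)$ obeys the same
bound.

\subsection{Averaging over the Graph}\label{sec:clocks}

Given the graph, take independent clocks $T_u\sim\Exp(\gamma)$ for the
vertices and $D_{uv}=D_{vu}\sim\Exp(\eta A_{uv})$ for the unordered pairs,
with $D_{uv}=\infty$ if $A_{uv}=0$. Write $\tau_u$ for the time at which $u$
is infected, with $\tau_u=0$ for $u\in V^I(0)$. The vertex $u$ recovers at
time $\tau_u+T_u$. It infects $v$ at time $\tau_u+D_{uv}$, provided that $u$
is then still infected and $v$ is still susceptible. The clock of a pair is
used only by the endpoint that is infected first, so this is the SIR epidemic.

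When we do not condition on the graph, the clocks are still independent, and
they are independent of the initial state. For a pair with labels $k,\ell$ and
$p=W_{k\ell}/n$,
\begin{equation}\label{eq:D}
\Prob(D_{uv}>a)=\E\,e^{-\eta aA_{uv}}=
\begin{cases}
1-p(1-e^{-\eta a})&\text{in the SBM},\\
\exp\bigl(-p(1-e^{-\eta a})\bigr)&\text{in the PSBM}.
\end{cases}
\end{equation}
Since $p\le w/n\le1/2$, in both cases the hazard rate
$h_{k\ell}(a)=-\frac{d}{da}\log\Prob(D_{uv}>a)$ satisfies
\begin{equation}\label{eq:hazard}
\eta p\,e^{-\eta a}\le h_{k\ell}(a)\le(1+2w/n)\,\eta p\,e^{-\eta a}.
\end{equation}

Let $\mathcal F_t$ record the states of the vertices up to time $t$, and
nothing else. The clocks running at time $t$ are $T_u$ and $D_{uv}$ for
$u\in V^I(t)$ and $v\in V^S(t)$. Each exceeds its age $t-\tau_u$, and
replacing them by any other values that exceed their ages leaves the history
up to time $t$ unchanged. Given $\mathcal F_t$, they are therefore
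independent, each with its original law conditioned to exceed its age. So in
this filtration each infected vertex recovers with intensity $\gamma$, and
each susceptible vertex of label $k$ is infected with intensity
$\Lambda_k'(t)$, where
\[
\Lambda_k(t)=\int_0^t\sum_{u\in V^I(r)}h_{k(u)k}(r-\tau_u)\,dr .
\]

The random counterparts of $\bm x$ and $\bm z$ are defined by
\[
X_k(t)=\sum_{u\in V^I(t):\,k(u)=k}e^{-\eta(t-\tau_u)},\qquad
\hat{\bm x}=\frac{\bm X}{n},\qquad
\hat{\bm z}(t)=\int_0^t\hat{\bm x}(r)\,dr .
\]
The weight of any one vertex has time integral at most $1/\eta$. Hence
$\|\hat{\bm z}\|_1\le1/\eta$ and $\eta(W\hat{\bm z})_k\le w$. By
\eqref{eq:hazard}, at all times,
\begin{equation}\label{eq:Lambda}
0\le\Lambda_k-\eta(W\hat{\bm z})_k\le 2w^2/n
\qquad\text{and}\qquad\Lambda_k\le2w .
\end{equation}

\subsection{Conservation Laws for the Epidemic}

Let $\hat\delta$ be the largest amount by which the epidemic ever violates
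\eqref{eq:laws}, that is, the supremum over $t\ge0$ and $k\in[K]$ of the three
quantities
\begin{equation}\label{eq:defects}
\bigl|\hat s_k-s_k(0)e^{-\eta(W\hat{\bm z})_k}\bigr|,\qquad
\bigl|\hat s_k+\hat x_k+\hat z_k-\sigma_k\bigr|,\qquad
\Bigl|\hat s_k+\hat i_k+\gamma\int_0^t\hat i_k-\sigma_k\Bigr| .
\end{equation}

\begin{lemma}\label{lem:mart}
The function $\hat{\bm z}$ is a $2\hat\delta$-solution, and
$\E[\hat\delta^2]\le\zeta\,(1/n+\E[\Delta^2])$. In particular,
$\hat\delta\pto0$.
\end{lemma}

\begin{proof}
For the first claim, eliminate $\hat s_k$ between the first two quantities in
\eqref{eq:defects}. For the second, consider
\[
N^1_k=S_ke^{\Lambda_k},\qquad
N^2_k=S_k+X_k+\int_0^tX_k,\qquad
N^3_k=S_k+I_k+\gamma\int_0^tI_k .
\]
Let $R_u(t)$ be the indicator that $u$ recovers during $(0,t]$, minus $\gamma$
times the time that $u$ spends infected during $(0,t]$. By the intensities
found above, $R_u$ and $S_k+\int_0^tS_k\,d\Lambda_k$ are martingales. An
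infection changes neither $S_k+X_k$ nor $S_k+I_k$, and $X_k'=-\eta X_k$
between jumps. Using $\eta+\gamma=1$, we get
\[
dN^1_k=e^{\Lambda_k}(dS_k+S_k\,d\Lambda_k),\qquad
dN^2_k=-\sum_u e^{-\eta(t-\tau_u)}dR_u,\qquad
dN^3_k=-\sum_u dR_u,
\]
where the sums run over the vertices of label $k$ with $\tau_u<t$.

So each of these processes $N$ is a local martingale of finite variation, and
its quadratic variation $[N]_\infty$ is the sum of its squared jumps. It jumps
at most $n$ times, and by \eqref{eq:Lambda} each jump has size at most
$e^{2w}$. Doob's $L^2$-inequality gives
\[
\E\sup_{t\ge0}|N(t)-N(0)|^2\le4\,\E[N]_\infty\le4ne^{4w}.
\]
As $X_k(0)=I_k(0)$, the second and third quantities in \eqref{eq:defects} are
at most $|N^j_k(t)-N^j_k(0)|/n+2\Delta$, for $j=2$ and $j=3$ respectively. For
the first, write
\[
\hat s_k-s_k(0)e^{-\eta(W\hat{\bm z})_k}
=e^{-\Lambda_k}\Bigl(\frac{N^1_k(t)-N^1_k(0)}{n}+\hat s_k(0)-s_k(0)\Bigr)
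+s_k(0)\bigl(e^{-\Lambda_k}-e^{-\eta(W\hat{\bm z})_k}\bigr).
\]
By \eqref{eq:Lambda}, its absolute value is at most
$|N^1_k(t)-N^1_k(0)|/n+\Delta+2w^2/n$. Now square these $3K$ bounds, take
suprema and expectations, and add.
\end{proof}

\section{Law of Large Numbers on Bounded Time Intervals}\label{sec:finite}

On $\R_+^K$, the map $\bm y\mapsto F(\bm y)-\bm y$ is Lipschitz for
$\|\cdot\|_\infty$ with constant $L=1+Kw$. If $\bm y$ is a $\delta$-solution,
then $g=\|\bm y-\bm z\|_\infty$ satisfies $g(t)\le\delta t+L\int_0^tg$, and
Gronwall's inequality yields
\begin{equation}\label{eq:gronwall}
\|\bm y(t)-\bm z(t)\|_\infty\le\delta\,te^{Lt}.
\end{equation}
The next lemma converts a bound on $\hat{\bm z}-\bm z$ into a bound on $\Err$.

\begin{lemma}\label{lem:transfer}
For $0<t_0\le\infty$, we have
$\Err(t_0)\le\zeta\bigl(\hat\delta+\sup_{t\le t_0}
\|\hat{\bm z}(t)-\bm z(t)\|_\infty\bigr)$.
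\end{lemma}

\begin{proof}
Put $b=2\hat\delta+L\sup_{t\le t_0}\|\hat{\bm z}(t)-\bm z(t)\|_\infty$, and
compare \eqref{eq:defects} with \eqref{eq:laws} for $t\le t_0$. The first law
gives $|\hat s_k-s_k|\le b-\hat\delta$. The third then shows that
$f(t)=\int_0^t(\hat i_k-i_k)$ satisfies $|f'+\gamma f|\le b$. Since
$f(t)=\int_0^te^{-\gamma(t-r)}(f'+\gamma f)(r)\,dr$, we get $\gamma|f|\le b$,
and so $|\hat i_k-i_k|=|f'|\le2b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemma~\ref{lem:mart}, \eqref{eq:gronwall} and Lemma~\ref{lem:transfer},
$\Err(t_0)\le\zeta(1+2t_0e^{Lt_0})\,\hat\delta\pto0$.
\end{proof}

\section{Law of Large Numbers for All Times and the Final Size}
\label{sec:infinite}

To prove Theorem~\ref{thm:main}, it remains to replace the factor $te^{Lt}$ in
\eqref{eq:gronwall} by a constant.

\subsection{Concavity and Positivity}

Let $\psi(r)=1-(1+r)e^{-r}$. This function vanishes at $0$ and is strictly
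increasing on $[0,\infty)$.

\begin{lemma}\label{lem:F}
(i) If $\lambda\ge1$ and $0\le\bm a\le\lambda\bm b$, then for all $k$,
\[
F_k(\bm a)\le\lambda F_k(\bm b)
-(\lambda-1)\,s_k(0)\,\psi\bigl(\eta(W\bm b)_k\bigr).
\]
(ii) Let $W$ be irreducible and $\bm y\ge0$, and suppose that $F_k(\bm y)=0$
whenever $y_k=0$. Then either $\bm y>0$ or $\bm y=\bm i(0)=0$.
\end{lemma}

\begin{proof}
(i) We have $F_k(\bm a)\le F_k(\lambda\bm b)$ and $i_k(0)\le\lambda i_k(0)$.
The concave function $1-e^{-r}$ lies below its tangent at
$r=\eta(W\bm b)_k$, so
\[
1-e^{-\lambda r}\le1-e^{-r}+(\lambda-1)re^{-r}
=\lambda(1-e^{-r})-(\lambda-1)\psi(r).
\]
(ii) If $y_k=0$, then $F_k(\bm y)=0$ forces $i_k(0)=0$, and also $y_\ell=0$
for every $\ell$ with $W_{k\ell}>0$. By irreducibility this spreads to all
labels.
\end{proof}

\subsection{Stability for All Times}

\begin{lemma}\label{lem:barrier}
Let $W$ be irreducible and $\bm i(0)\ne0$. There is a constant $B$ such that
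every $\delta$-solution $\bm y$ with $\delta\le1/B$ satisfies
$\|\bm y(t)-\bm z(t)\|_\infty\le B\delta$ for all $t\ge0$.
\end{lemma}

\begin{proof}
If $z_k(1)=0$, then $x_k$ vanishes on $[0,1]$, and so
$F_k(\bm z(1))=x_k(1)+z_k(1)=0$. Lemma~\ref{lem:F}(ii) therefore shows that
$m=\min_kz_k(1)$ lies in $(0,1]$. Set
\[
c=\min_k s_k(0)\,\psi\Bigl(\frac{\eta m}{2}(W\bm 1)_k\Bigr)>0,\qquad
B=\max\Bigl\{\frac4c,\frac{3e^L}{m}\Bigr\},\qquad \lambda=1+B\delta .
\]
By \eqref{eq:gronwall}, the claim holds for $t\le1$, and for all $t$ if
$\delta=0$. So let $\delta>0$, which gives $1<\lambda\le2$. Since
$\bm z\le\bm1$, it suffices to prove that
\begin{equation}\label{eq:sandwich}
\bm y(t)<\lambda\bm z(t)\quad\text{and}\quad\bm z(t)<\lambda\bm y(t)
\qquad\text{for all }t\ge1 .
\end{equation}
This is true at $t=1$, because by \eqref{eq:gronwall}
\[
|y_k(1)-z_k(1)|\le e^L\delta<(\lambda-1)m/2\le(1-1/\lambda)\,z_k(1).
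\]

Suppose that \eqref{eq:sandwich} first fails at time $t>1$. Name the two
functions $\bm y,\bm z$ as $\bm a,\bm b$, in the order for which
$a_k(t)=\lambda b_k(t)$ for some $k$. Both are $\delta$-solutions. By
continuity, $\bm a(t)\le\lambda\bm b(t)$ and
$\bm b(t)\ge\bm z(t)/\lambda\ge(m/2)\bm1$. The function $a_k-\lambda b_k$ is
negative on $[1,t)$ and zero at $t$, so its left derivative at $t$ is
non-negative. But by $a_k(t)=\lambda b_k(t)$ and Lemma~\ref{lem:F}(i), this
derivative is at most
\[
F_k(\bm a(t))-\lambda F_k(\bm b(t))+(1+\lambda)\delta
\le-c(\lambda-1)+3\delta\le-\delta ,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $2\hat\delta\le1/B$, then Lemmas~\ref{lem:barrier} and~\ref{lem:transfer}
give $\Err(\infty)\le\zeta\hat\delta$. Otherwise
$\Err(\infty)\le2\le4B\hat\delta$. So \eqref{eq:rate} follows from
Lemma~\ref{lem:mart}.
\end{proof}

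\section{Law of Large Numbers for $o(n)$ Initially Infected Vertices}
\label{sec:small}

In this section $W$ is irreducible and $\bm i(0)=0$. Lemma~\ref{lem:mart}
still applies, however long the epidemic takes to start, and it leaves at most
two possible final sizes. We identify them and then find their probabilities.

For $\bm\xi\in[0,1]^K$ and $T\sim\Exp(\gamma)$, put
\[
\Theta_k(\bm\xi)=1-e^{-(C\bm\xi)_k},\qquad
\Psi_k(\bm\xi)=1-\E\exp\bigl(-(1-e^{-\eta T})(M\bm\xi)_k\bigr).
\]
By conditioning on the first generation, the $j$th iterate of $\Psi$ at
$\bm1$ gives the probabilities that generation $j$ of the forward process is
non-empty. These iterates decrease to $\bm\pi$. As $\Psi$ is continuous and
monotone, $\bm\pi=\Psi(\bm\pi)$, and $\bm\xi\le\Psi(\bm\xi)$ implies
$\bm\xi\le\bm\pi$. The same holds for $\Theta$ and $\bm\theta$.

\subsection{Possible Final Sizes}

\begin{lemma}\label{lem:two}
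Either $\bm z^*=0$ or $\bm z^*>0$. The distance from $\bm Z/n$ to
$\{0,\bm z^*\}$ tends to $0$ in probability.
\end{lemma}

\begin{proof}
The substitution $y_k=s_k(0)\xi_k$ matches the fixed points of $F$ in
$\R_+^K$ with those of $\Theta$ in $[0,1]^K$. So $\bm z^*$ is the largest
fixed point of $F$. By Lemma~\ref{lem:F}(ii), any fixed point $\bm y\ne0$ is
positive. If also $\bm y\neq\bm z^*$, then $\lambda=\max_kz^*_k/y_k>1$, and
Lemma~\ref{lem:F}(i) gives
$\bm z^*=F(\bm z^*)<\lambda F(\bm y)=\lambda\bm y$. This contradicts the
choice of $\lambda$. Hence the only fixed points are $0$ and $\bm z^*$.

The epidemic ends in finite time, after which $\hat{\bm x}=0$. By
Lemma~\ref{lem:mart},
$\|F(\hat{\bm z}(\infty))-\hat{\bm z}(\infty)\|_\infty\le2\hat\delta\pto0$.
Since $F$ is continuous and $\hat{\bm z}(\infty)$ lies in the compact set
$[0,1/\eta]^K$, its distance to $\{0,\bm z^*\}$ tends to $0$ in probability.
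Finally, the second quantity in \eqref{eq:defects}, taken at times $0$ and
$\infty$, gives $\|\bm Z/n-\hat{\bm z}(\infty)\|_\infty\le2\hat\delta$.
\end{proof}

\subsection{Probability of a Large Outbreak}

Let $Z=\|\bm Z\|_1$ and $Q(\lambda)=\prod_k(1-\lambda\pi_k)^{I_k(0)}$.

\begin{lemma}\label{lem:prob}
If $\bm z^*>0$ and $0<\eps<\|\bm z^*\|_1$, then
$\Prob(Z\le\eps n)-\E\,Q(1)\to0$.
\end{lemma}

\begin{proof}
We first check that $0<\bm\pi<\bm1$. The upper bound holds because
$\Psi<\bm1$. Since $\bm\theta>0$, we have
$\bm\theta=\Theta(\bm\theta)<C\bm\theta$. For small $r>0$ it follows that
$\Psi(r\bm\theta)=rC\bm\theta+O(r^2)\ge r\bm\theta$, and so
$\bm\pi\ge r\bm\theta>0$.

An initially susceptible vertex $v$ is eventually infected exactly when
$D_{uv}<T_u$ for some vertex $u$ that is ever infected, and every infection
traces back to $V^I(0)$. So the following search finds the vertices that are
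ever infected. Start with a queue containing $V^I(0)$. At each step, remove
its first vertex $u$, and append every initially susceptible vertex $v$ that
has not yet been found and has $D_{uv}<T_u$. The queue empties after exactly
$Z\le n$ steps, and the clocks examined in a step have not been examined
before. Let $\mathcal G_j$ record the initial state and the first $j$ steps.

Fix $\lambda\neq1$ with $0<\lambda\bm\pi<\bm1$. Let $Y_j\in(0,1]$ be the
product of $1-\lambda\pi_{k(u)}$ over the vertices $u$ in the queue after $j$
steps. Thus $Y_0=Q(\lambda)$ and $Y_Z=1$. Suppose that $j<Z$, that the next
vertex has label $k$, and that $n\mu_\ell$ initially susceptible vertices of
label $\ell$ have not yet been found. Given the recovery clock $T$ of the next
vertex, these are appended independently. By \eqref{eq:D}, each is appended
with probability $p_\ell=(1-e^{-\eta T})W_{k\ell}/n+O(n^{-2})$. Hence,
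uniformly in $\bm\mu\in[0,1]^K$,
\begin{equation}\label{eq:ratio}
\frac{\E[Y_{j+1}\mid\mathcal G_j]}{Y_j}
=\frac{\E_T\prod_\ell(1-\lambda\pi_\ell p_\ell)^{n\mu_\ell}}{1-\lambda\pi_k}
=\phi_k(\bm\mu)+O(1/n),
\end{equation}
where
\[
\phi_k(\bm\mu)=\frac{1}{1-\lambda\pi_k}\,
\E_T\exp\Bigl(-\lambda(1-e^{-\eta T})\sum_\ell W_{k\ell}\mu_\ell\pi_\ell\Bigr).
\]
The function $\phi_k$ is continuous and non-increasing, and
$\phi_k(\bm s(0))=(1-\Psi_k(\lambda\bm\pi))/(1-\lambda\pi_k)$. The map
$\lambda\mapsto\Psi_k(\lambda\bm\pi)-\lambda\pi_k$ is strictly concave and
vanishes at $0$ and $1$. So $\phi_k(\bm s(0))<1$ if $\lambda<1$, and
$\phi_k(\bm s(0))>1$ if $\lambda>1$.

By Lemma~\ref{lem:two}, replacing $\eps$ by a smaller positive constant
changes $\Prob(Z\le\eps n)$ by $o(1)$. We may thus choose $\eps$ depending on
$\lambda$. In both cases below, we take $n$ large and work on the event
$\{\Delta\le\eps\}\in\mathcal G_0$, whose probability tends to $1$.

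\emph{Case $\lambda<1$.} Choose $\eps$ so that
$\phi_k(\bm s(0)-2\eps\bm1)<1$ for all $k$. Stop when the queue is empty or
more than $\eps n$ vertices have been found. Until then
$\bm\mu\ge\bm s(0)-2\eps\bm1$, so by \eqref{eq:ratio} the stopped process $Y$
is a supermartingale. It ends at $1$ if $Z\le\eps n$. Therefore
\[
\Prob(Z\le\eps n\mid\mathcal G_0)\le Q(\lambda).
\]

\emph{Case $\lambda>1$.} Choose $\eps$ so that
$\phi_k(\bm s(0)+\eps\bm1)>1+\eps$ for all $k$. We always have
$\bm\mu\le\bm s(0)+\eps\bm1$, so $(1+\eps)^{-j}Y_j$, stopped at $j=Z$, is a
submartingale. Therefore
\[
Q(\lambda)\le\E\bigl[(1+\eps)^{-Z}\mid\mathcal G_0\bigr]
\le\Prob(Z\le\eps n\mid\mathcal G_0)+(1+\eps)^{-\eps n}.
\]

Taking expectations, we obtain, for any admissible $\lambda_-<1<\lambda_+$,
\[
\E\,Q(\lambda_+)-o(1)\le\Prob(Z\le\eps n)\le\E\,Q(\lambda_-)+o(1).
\]
To finish, note that
$|Q(\lambda)-Q(1)|\le\sum_k\sup_{j\ge0}|(1-\lambda\pi_k)^j-(1-\pi_k)^j|$. This
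bound does not depend on $n$, and it tends to $0$ as $\lambda\to1$ because
$0<\pi_k<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
If $\bm z^*=0$, Lemma~\ref{lem:two} gives $\bm Z/n\pto0$, which is the claim.
Otherwise, $\E\,Q(1)\to1-\pi$ by bounded convergence, and the claim follows
from Lemmas~\ref{lem:two} and~\ref{lem:prob}.
\end{proof}

\section{Discussion}\label{sec:discussion}

Herd immunity, which drives the proof in \cite{BHI}, is the infinitesimal form
of the inequality used here. The Jacobian of $F$ at $\bm z(t)$ is
$J(t)=\eta\,\diag(\bm s(t))W$, and its spectral radius is the effective
reproduction number of \cite{BHI}. In the setting of Theorem~\ref{thm:main},
$\bm z(\infty)$ is a positive fixed point of $F$. Take $\bm b=\bm z(\infty)$
and $\bm a=\lambda\bm b$ in Lemma~\ref{lem:F}(i), and differentiate at
$\lambda=1$. This gives $J(\infty)\bm z(\infty)<\bm z(\infty)$, so the
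effective reproduction number ends below one.

That spectral fact controls errors only after the threshold has been crossed.
Lemma~\ref{lem:F}(i) controls \emph{relative} errors, and it does so as soon
as every coordinate of $\bm z$ is positive, even while the epidemic is still
growing. This is why the proof never has to locate the threshold or restart
the random process beyond it.

\end{document}
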